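\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\title[Zero-cycles on toric complete intersections]{Canonical Zero-Cycles
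on Calabi--Yau Complete Intersections in Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue of the Beauville--Voisin theorem for Calabi--Yau
complete intersections of nef divisors in projective simplicial toric
varieties, in every dimension at least two and every codimension. All
zero-cycles obtained by intersecting two cycles of positive codimension
are multiples of one class, as are the top Chern class and the points on
rational curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let \(X\) be a smooth complex projective variety of dimension \(n\). We
write \(\CH^*(X)\) for its \emph{Chow ring}, always with rational
coefficients. A zero-cycle is \emph{decomposable} if it belongs to
\[
\CH_0^{\mathrm{dec}}(X)\coloneqq
\sum_{0<p<n}\CH^p(X)\cdot\CH^{n-p}(X)\subset\CH_0(X).
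\]

When \(X\) has a nonzero holomorphic \(n\)-form and \(n\ge2\), the group
\(\CH_0(X)\) is infinite-dimensional, by theorems of Mumford and Roitman
\cite{Mumford,Roitman}. Beauville and Voisin discovered that on a K3
surface the decomposable part is nevertheless as small as possible.

\begin{theorem}[Beauville--Voisin, \cite{BV}]\label{thm:bv}
On a projective K3 surface \(X\), all points lying on rational curves have
the same class \(o_X\). One has \(\CH_0^{\mathrm{dec}}(X)=\Q o_X\) and
\(c_2(T_X)=24o_X\).
\end{theorem}

By a \emph{Calabi--Yau manifold} we mean a simply connected smooth
projective variety of dimension \(n\ge2\) with trivial canonical bundle and
no nonzero holomorphic \(p\)-forms for \(0<p<n\). Beauville found a
Calabi--Yau threefold on which the cycle class map is not injective on the
one-cycles generated by divisors \cite{Beauville}. For zero-cycles,
injectivity is still expected; see \cite[Introduction]{Bazhov} and
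\cite[Section~1.2]{Bai}.

\begin{conjecture}\label{conj:canonical}
On a Calabi--Yau manifold, the zero-cycles that are polynomials in divisor
classes and Chern classes of the tangent bundle form a one-dimensional
vector space.
\end{conjecture}

Voisin proved the stronger statement \(\dim\CH_0^{\mathrm{dec}}=1\) for
Calabi--Yau hypersurfaces in projective space \cite{Voisin}, and Fu
extended it to general Calabi--Yau complete intersections in projective
space \cite{Fu}. Both proofs decompose the small diagonal by means of
collinear triples of points. In higher Picard number, Bazhov proved
Conjecture~\ref{conj:canonical} for general anticanonical hypersurfaces in
rational homogeneous varieties, using constant cycle divisors
\cite{Bazhov}. Laterveer and Vial treated the Calabi--Yau varieties of Cynk
and Hulek \cite{LaterveerVial}.

We consider \emph{complete intersections in toric varieties}. Let \(P\) be a
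projective simplicial toric variety, with smooth locus \(P^\circ\),
invariant prime divisors \(D_1,\ldots,D_m\), and Cox coordinates
\(x_1,\ldots,x_m\). Let \(f_1,\ldots,f_r\) be homogeneous polynomials in
these coordinates, of degrees \(L_1,\ldots,L_r\in\Cl(P)\). We call their
zero scheme \(Y\subset P\) an \emph{anticanonical nef complete
intersection} if
\begin{equation}\label{eq:cy}
L_1,\ldots,L_r\text{ are nef},\qquad
L_1+\cdots+L_r=D_1+\cdots+D_m,
\end{equation}
and if \(Y\) is nonempty, smooth of pure dimension \(\dim P-r\), and
contained in \(P^\circ\). The last requirement follows from the others when
the \(L_j\) are Cartier. The \(f_j\) need not be general, and the \(L_j\)
need not come from a nef partition.

\begin{theorem}\label{thm:main}
Let \(Y\) be a connected anticanonical nef complete intersection of
dimension \(n\ge2\). Assume that no connected finite \'etale cover of \(Y\)
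is a product of two varieties of positive dimension. Then there is a class
\(o_Y\in\CH_0(Y)\) of degree one such that
\[
\alpha\cdot\beta=\deg(\alpha\cdot\beta)\,o_Y
\]
for all \(\alpha\in\CH^p(Y)\) and \(\beta\in\CH^{n-p}(Y)\) with \(0<p<n\).
\end{theorem}

The cycles \(\alpha\) and \(\beta\) are arbitrary; they need not come from
\(P\). Products have to be excluded, since every point of a product is
decomposable.

\begin{corollary}\label{cor:canonical}
Let \(Y\) be a Calabi--Yau manifold that is an anticanonical nef complete
intersection. Then \(Y\) satisfies Conjecture~\ref{conj:canonical}.
Moreover, \(c_n(T_Y)=\chi_{\mathrm{top}}(Y)\,o_Y\), and every point on a
rational curve in \(Y\) has class \(o_Y\).
\end{corollary}

This covers all Calabi--Yau manifolds that arise as smooth members of the
families of Batyrev and Borisov \cite{BB}, and in particular the
Calabi--Yau complete intersections in products of projective spaces.
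Conjecture~\ref{conj:canonical} remains open for arbitrary Calabi--Yau
manifolds.

\subsection*{Organization of the paper}

Section~\ref{sec:preliminaries} reduces the theorem to an indecomposable
case, and proves a convexity lemma and a localization lemma. In
Section~\ref{sec:relations}, we attach hypergeometric series with
coefficients in \(\CH^*(Y)\) to subvarieties of \(Y\) and to pairs of
subvarieties. Localization on spaces of parametrized rational curves gives
quadratic relations among these series, with values in \(\CH_0(Y)\). The
spaces of curves, their description by Laurent polynomials, and the
quadratic form of the localization formula go back to Givental
\cite{GiventalHG,GiventalMirror}. We add conditions imposed by arbitrary
cycles at two points of the curve, and let the two points collide.

In Section~\ref{sec:monodromy}, we continue the series to a general point
of a discriminant hypersurface, and show that the monodromy there changes
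each of them by a multiple of one fixed vector. The differential equations
are those of Gelfand, Kapranov and Zelevinsky \cite{GKZ}, and the
discriminant is described by the Horn uniformization \cite{Kapranov}. In
cohomology, this monodromy is the one that Kontsevich proposed to match
with the twist by \(\cO_Y\); see \cite{Horja}. In
Section~\ref{sec:decomposable}, we prove Theorem~\ref{thm:main} by applying
the monodromy to the quadratic relations. Section~\ref{sec:applications}
contains the proof of Corollary~\ref{cor:canonical} and an application to
the universal family. An estimate for the coefficients of one series is
given in Appendix~\ref{app:growth}.

\section{Preliminaries}
\label{sec:preliminaries}

We use refined Gysin maps, the excess intersection formula and localized
top Chern classes as in \cite[Chapters~6 and~14]{Fulton}, together with
their equivariant versions.

\subsection{Notation and a reduction}

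Let \(N\) be the lattice containing the fan of \(P\), and let \(v_i\in N\)
be the primitive vector of the ray of \(D_i\). Put \(V=\C^m\) and
\(T=\Hom(\Cl(P),\C^*)\). Then \(P=V^s/T\), where \(V^s\) is the stable
locus of an ample character. The preimage \(V^\circ\subset V^s\) of
\(P^\circ\) is the locus on which \(T\) acts freely.

We call the complete intersection \emph{indecomposable} if the \(v_i\)
generate \(N\), and there is no decomposition \(P=P'\times P''\) into toric
varieties of positive dimension such that each \(f_j\) involves the
coordinates of only one factor.

\begin{lemma}\label{lem:reduction}
Let \(Y\) be as in Theorem~\ref{thm:main}. Some finite \'etale cover of
\(Y\) is a connected component of an indecomposable anticanonical nef
complete intersection.
\end{lemma}
\begin{proof}
Replacing \(N\) by the lattice generated by the \(v_i\) replaces \(T\) by
its identity component. The resulting cover of \(P\) is finite, and \'etale
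over \(P^\circ\). The preimage \(\widetilde Y\) of \(Y\) is a product
\(\prod_aY_a\) of zero schemes of indecomposable systems of equations, each
satisfying \eqref{eq:cy}. Since the product is smooth of the expected
dimension and lies in the smooth locus, the same holds for each factor. A
component of \(\widetilde Y\) is a product of components of the \(Y_a\). By
assumption, only one of them has positive dimension.
\end{proof}

Until the end of Section~\ref{sec:monodromy}, \(Y\) is an indecomposable
anticanonical nef complete intersection of dimension \(n\ge2\). We do not
assume that it is connected. The group \(T\) is now a torus, with
cocharacter lattice
\[
\Lambda\coloneqq\Hom(\Cl(P),\Z)
=\Bigl\{e\in\Z^m\Bigm|\sum_ie_iv_i=0\Bigr\},\qquad e_i=D_i\cdot e.
\]
Its rank \(\rho\) satisfies \(n=m-\rho-r\). Put \(|e|=\sum_i|e_i|\). By
\eqref{eq:cy},
\begin{equation}\label{eq:balance}
\sum_ie_i=\sum_jL_j\cdot e\qquad(e\in\Lambda).
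\end{equation}
Let \(\NE\subset\Lambda\) be the finitely generated semigroup of elements
that are nonnegative on all nef classes. It spans a strongly convex cone.
Given a torus-fixed point of \(P\), every nef class is a nonnegative
rational combination of the \(D_i\) not passing through that point. Hence
\begin{equation}\label{eq:mori}
\bigcap_{e_i<0}D_i\ne\emptyset\quad\Longrightarrow\quad e\in\NE.
\end{equation}

\subsection{A convexity lemma}

For \(\xi\in\Lambda_\C\) with all \(\xi_i\) and \(L_j\cdot\xi\) nonzero,
define a symmetric bilinear form on \(\Lambda_\C\) by
\[
b_\xi(l,l')\coloneqq\sum_i\frac{l_il_i'}{\xi_i}
-\sum_j\frac{(L_j\cdot l)(L_j\cdot l')}{L_j\cdot\xi}.
\]
Its kernel contains \(\xi\), by \eqref{eq:balance}. We call
\(\lambda\in\Lambda_\R\) \emph{positive} if all \(\lambda_i>0\). Positive
elements exist because the fan is complete. They satisfy
\(L_j\cdot\lambda>0\), because \(L_j\) is effective and nonzero.

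\begin{lemma}\label{lem:convex}
If \(\lambda\) is positive, then \(b_\lambda\) is positive semidefinite on
\(\Lambda_\R\), with kernel \(\R\lambda\).
\end{lemma}
\begin{proof}
Represent the \(L_j\) by invariant divisors with sum \(\sum_iD_i\). As they
are nef, the polytope \(\Pi\) of \(\sum_iD_i\) is the Minkowski sum of
their polytopes. Writing \(0\in\Pi\) as a sum of points of these polytopes,
we obtain real numbers \(c_{ji}\ge0\) with
\[
L_j=\sum_ic_{ji}D_i\ \text{ in }\Cl(P)_\R,\qquad\sum_jc_{ji}=1.
\]
By the Cauchy--Schwarz inequality,
\[
b_\lambda(l,l)=\sum_j\left(\sum_ic_{ji}\frac{l_i^2}{\lambda_i}
-\frac{\bigl(\sum_ic_{ji}l_i\bigr)^2}{\sum_ic_{ji}\lambda_i}\right)\ge0.
\]
Equality holds exactly when \(l_i/\lambda_i\) is constant on each set
\(B_j=\{i\mid c_{ji}>0\}\).

Suppose that equality holds for some \(l\notin\R\lambda\). After
subtracting a multiple of \(\lambda\), we have \(l_i>0\) on a nonempty set
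\(B'\) of indices, and \(l_i=0\) on its nonempty complement \(B''\). Each
\(B_j\) lies in \(B'\) or in \(B''\). Thus \(\sum_{i\in B'}D_i\) and
\(\sum_{i\in B''}D_i\) are nef, and their polytopes satisfy
\(\Pi=\Pi'+\Pi''\). Let \(N',N''\subset N_\R\) be the spans of the \(v_i\)
with \(i\in B'\) and \(i\in B''\), and let \(\pi\) be the restriction of
linear forms to \(N'\).

The elements of \(\Pi''\) are nonnegative on \(v_i\) for \(i\in B'\), and
\(\sum_{i\in B'}l_iv_i=0\). It follows that \(\Pi''=\Pi\cap\ker\pi\). Hence
\(\Pi''=(\Pi'\cap\ker\pi)+\Pi''\), and so \(\Pi'\cap\ker\pi=\{0\}\). Also,
\(\pi(\Pi')=\pi(\Pi)\) is a neighborhood of zero. For \(u\in\Pi'\) and
small \(\epsilon>0\), choose \(u'\in\Pi'\) with
\(\pi(u')=-\epsilon\pi(u)\). Then \((u'+\epsilon u)/(1+\epsilon)\) lies in
\(\Pi'\cap\ker\pi\), so \(u'=-\epsilon u\). Both \(u\) and \(u'\) are
nonnegative on \(v_i\) for \(i\in B''\), so \(u\) vanishes on \(N''\).
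Since \(\pi(\Pi')\) spans the dual of \(N'\), we conclude that
\(N'\cap N''=0\).

Therefore \(T\) is a product of two tori, acting on the coordinates indexed
by \(B'\) and \(B''\) separately. The quotient \(P\) is then a product, and
each \(L_j\) comes from one factor. This contradicts indecomposability.
\end{proof}

\subsection{Localization with values in zero-cycles}

Let \(S=\C^*\), with equivariant parameter \(z\). If \(S\) acts on a
projective scheme \(Z\), the inclusion \(\iota:Z^S\to Z\) induces an
isomorphism \(\CH_*(Z^S)[z^{\pm1}]\simeq\CH_*^S(Z)[z^{-1}]\), by the
localization theorem \cite{EG}. We write \(\{\cdot\}_0\) for the component
of a Chow class in \(\CH_0\).

\begin{lemma}\label{lem:localization}
Let \(\zeta\in\CH_p^S(Z)\), and write \(\zeta=\iota_*\zeta^{\mathrm{loc}}(z)\).
Then \(\iota_*\{\zeta^{\mathrm{loc}}(1)\}_0\in\CH_0(Z)\) is zero if
\(p>0\), and is the nonequivariant class of \(\zeta\) if \(p=0\).
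\end{lemma}
\begin{proof}
By \cite[Theorem~2.1]{Brion}, the \(\Q[z]\)-module \(\CH_*^S(Z)\) is
generated by the invariant subvarieties \(W\), with relations
\([\operatorname{div}g]=az[W]\) for rational functions \(g\) on \(W\) of
weight \(a\). Hence there is a \(\Q[z]\)-linear map
\(\CH_*^S(Z)\to\CH_0(Z)[z]\) that sends a fixed point to its class and
kills every \([W]\) with \(\dim W>0\). Apply it to both sides of
\(\zeta=\iota_*\zeta^{\mathrm{loc}}\), noting that \(\zeta\) is a
combination of classes \(z^a[W]\) with \(a\ge0\) and \(\dim W=p+a\).
\end{proof}

\section{Chow relations from parametrized rational curves}
\label{sec:relations}

\subsection{Jet cycles and their series}

For \(k\in\{0,1,2\}\), let \(V_k=V\otimes\C[t]/(t^k)\). We write
\(x_i(t)=\sum_ax_{i,a}t^a\), and let \(S\) act by rescaling \(t\), so that
the hyperplane \(x_{i,a}=0\) has \(T\times S\)-equivariant class
\(D_i-az\). A \emph{\(k\)-jet cycle} is a cycle \(\gamma\) of pure
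dimension on \(V_k\) whose components are \(T\times S\)-invariant and
satisfy
\[
f_j(x(t))\equiv0\pmod{t^k}\qquad(1\le j\le r).
\]
Put \(|\gamma|=\codim\gamma-kr\). The constructions below are made for
irreducible \(\gamma\) and extended by linearity. We need three kinds of
jet cycles.

The point \(V_0\) is a \(0\)-jet cycle \(\one\), with \(|\one|=0\). For a
subvariety \(\alpha\subset Y\), the closure \(\bar\alpha\subset V\) of its
preimage in \(V^\circ\) is a \(1\)-jet cycle, with
\(|\bar\alpha|=\codim_Y\alpha\). Finally, let \(\alpha,\beta\subset Y\) be
subvarieties of complementary dimensions with finite intersection. Let
\(\alpha*\beta\) be the flat limit, as \(p\to0\), of
\[
\{x+x't\mid x\in\bar\alpha,\ x+px'\in\bar\beta\}.
\]
For \(p\ne0\), each \(f_j(x+x't)\) is divisible by \(t(t-p)\). Thus
\(\alpha*\beta\) is a \(2\)-jet cycle, with \(|\alpha*\beta|=n\). It is the
cycle of the normal cone of \(\bar\alpha\cap\bar\beta\) in
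\(\bar\alpha\times\bar\beta\).

Fix a \(k\)-jet cycle \(\gamma\) and \(e\in\Lambda\). Consider the Laurent
polynomials \(x(t)\) such that \((x_{i,e_i})_i\in V^\circ\) and
\(x_{i,a}=0\) unless \(0\le a<k\) or \(a=e_i\). Their quotient by \(T\) is
the total space of the vector bundle
\[
F_e=\bigoplus_i\ \bigoplus_{0\le a<k,\ a\ne e_i}\cO(D_i)
\]
over \(P^\circ\). The group \(S\) acts on the fibers, and the summand
\((i,a)\) has equivariant Chern class \(D_i+(e_i-a)z\). Let
\(A_e\subset F_e\) be the locus where \(x(t)\) has no negative powers of
\(t\) and its class modulo \(t^k\) lies in \(\gamma\).

Let \(g_j\) be the coefficient of \(t^{L_j\cdot e}\) in \(f_j(x(t))\). On
\(F_e\), it is the sum of \(f_j((x_{i,e_i})_i)\) and terms of degree at
least two in the fiber coordinates. It vanishes on \(A_e\) when \(j\)
belongs to
\[
J_e\coloneqq\{j\mid L_j\cdot e<k\}.
\]
Regard \(Y\) as a subvariety of the zero section. The normal cone of
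\(Y\cap A_e\) in \(A_e\) then lies in the subbundle
\[
K_e\coloneqq F_e|_Y\oplus\bigoplus_{j\notin J_e}\cO_Y(L_j)
\]
of the normal bundle of \(Y\) in \(F_e\). Intersecting this cone with the
zero section of \(K_e\) gives an equivariant class
\(c_e(\gamma)\in\CH^*(Y)[z]\). Equivalently, \(c_e(\gamma)\) is the
pullback of \([A_e]\) to \(Y\) from the locus \(\{g_j=0,\ j\in J_e\}\),
which is smooth along \(Y\).

For a divisor class \(D\) and an integer \(b\), put
\[
\langle D,b\rangle\coloneqq
\begin{cases}
\prod_{c=1}^{b}(D+cz),&b\ge0,\\[2pt]
\prod_{c=b+1}^{-1}(D+cz)^{-1},&b<0.
\end{cases}
\]
This is a unit of \(\CH^*(Y)[z^{\pm1}]\). Define
\begin{equation}\label{eq:coefficient}
I_{\gamma,e}(z)\coloneqq c_e(\gamma)\,
\frac{\prod_j\langle L_j,L_j\cdot e-k\rangle}{\prod_i\langle D_i,e_i\rangle},
\qquad I_e\coloneqq I_{\one,e}.
\end{equation}

\begin{lemma}\label{lem:coefficients}
The class \(I_{\gamma,e}(z)\) is homogeneous of degree \(|\gamma|\), and
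vanishes unless \(e\in\NE\). We have
\begin{align}
I_e&=\prod_{e_i<0}D_i\cdot
\frac{\prod_j\langle L_j,L_j\cdot e\rangle}{\prod_i\langle D_i,e_i\rangle},
\label{eq:basic}\\
I_{\alpha*\beta,0}&=\alpha\cdot\beta.\label{eq:constant}
\end{align}
Let the polynomial \([\gamma](D,z)\) be the \(T\times S\)-equivariant class
of \(\gamma\) in \(V_k\). If \(L_j\cdot e\ge k\) for all \(j\), then
\begin{equation}\label{eq:interior}
\prod_j\prod_{0\le a<k}\bigl(L_j+(L_j\cdot e-a)z\bigr)\cdot I_{\gamma,e}
=[\gamma]\bigl(D+(D\cdot e)z,z\bigr)\cdot I_e.
\end{equation}
\end{lemma}
\begin{proof}
The degree of \(c_e(\gamma)\) is
\(\codim\gamma+\#\{i\mid e_i<0\}-\#J_e\). The degree of
\(\langle D,b\rangle\) is \(b\) for \(b\ge0\), and \(b+1\) for \(b<0\).
Together with \eqref{eq:balance}, this gives the degree of
\(I_{\gamma,e}\). If \(e\notin\NE\), then \(A_e\) is empty by
\eqref{eq:mori}, and the right-hand side of \eqref{eq:basic} vanishes too.

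If \(J_e\) is empty, then \(c_e(\gamma)\) is the restriction to \(Y\) of
the class of \(A_e\) in \(F_e\), which is
\([\gamma](D+(D\cdot e)z,z)\prod_{e_i<0}D_i\). This proves
\eqref{eq:basic} and \eqref{eq:interior}.

For \(\gamma=\alpha*\beta\) and \(e=0\), we have
\(K_0=\bigoplus_i\cO_Y(D_i)\). Let \(K'\) be the kernel of the surjection
\(df:K_0\to\bigoplus_j\cO_Y(L_j)\). By the definition of intersection
multiplicities through normal cones, \([A_0]=\sum_ym_y[K'_y]\), where
\(\alpha\cdot\beta=\sum_ym_y[y]\). Hence
\(c_0(\gamma)=(-z)^r\alpha\cdot\beta\). Since
\(\langle L_j,-2\rangle=(L_j-z)^{-1}\), we obtain \eqref{eq:constant}.
\end{proof}

\subsection{The localization formula}

Let \(\gamma\) be a \(k\)-jet cycle, and let \(\gamma'\) be a \(k'\)-jet
cycle. Fix \(d\in\NE\) such that
\begin{equation}\label{eq:room}
L_j\cdot d\ge k+k'-1\qquad(1\le j\le r).
\end{equation}
There are finitely many decompositions \(d=e+e'\) in \(\NE\). Choose an
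integer \(M\) larger than \(|e|+|e'|+2\) for each of them.

Consider the \(V\)-valued Laurent polynomials \(x(t)\) with exponents in
\([-M,M]\) and with \(x(t)\in V^s\) for general \(t\). They form the stable
locus of the same ample character as before, so their quotient \(Q\) by
\(T\) is projective. Let \(Q^\circ\) be the smooth open subset on which
\(x(t)\in V^\circ\) for general \(t\). Let \(Z\subset Q\) be defined by
\[
x_{i,a}=0\ \text{ unless }0\le a\le d_i,\qquad
f_1(x(t))=\cdots=f_r(x(t))=0.
\]
Then \(Z\) is projective, and \(Z\subset Q^\circ\) because
\(Y\subset P^\circ\).

A point of \(Z\) defines a morphism \(\PP^1\to Y\). Sending it to the class
of any point of the image gives a homomorphism
\[
\varepsilon:\CH_0(Z)\longrightarrow\CH_0(Y).
\]
To see that rational equivalence is respected, let \(C\to Z\) be a morphism
from a smooth projective curve. The rational map
\(C\times\PP^1\dashrightarrow Y\) becomes a morphism on an iterated blow-up
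\(\Sigma\), and the map on zero-cycles of \(C\) is the composite
\(\CH_0(C)\simeq\CH_0(\Sigma)\to\CH_0(Y)\).

Let \(A\subset Q^\circ\) be the locus where \(x(t)\) has no negative powers
and its class modulo \(t^k\) lies in \(\gamma\). Define \(A'\) in the same
way, using \(\gamma'\) and the reversed Laurent polynomials
\(t^{d_i}x_i(t^{-1})\). On \(A\cap A'\), only the coefficients of \(t^a\)
in \(f_j(x(t))\) with \(k\le a\le L_j\cdot d-k'\) can be nonzero. These
coefficients form a section of the equivariant bundle
\[
E=\bigoplus_j\ \bigoplus_{k\le a\le L_j\cdot d-k'}\cO(L_j).
\]
Applying its localized top Chern class to the refined product \(A\cdot A'\)
gives a class
\[
\zeta_d(\gamma,\gamma')\in\CH^S_{n-|\gamma|-|\gamma'|}(Z).
\]
Here the dimension is computed using \eqref{eq:balance}.

Since \(T\) acts freely, an \(S\)-fixed point of \(Q^\circ\) has the form
\((y_it^{e_i})_i\) for a unique \(e\in\Lambda\). If it lies in \(Z\), then
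\(y\) represents a point of \(Y\), and \(0\le e_i\le d_i\) whenever
\(y_i\ne0\). By \eqref{eq:mori}, both \(e\) and \(e'=d-e\) belong to
\(\NE\). Thus \(Z^S\) is contained in a disjoint union of copies \(Y_e\) of
\(Y\), one for each decomposition \(d=e+e'\). On \(Z\cap Y_e\), the map
\(\varepsilon\) is induced by the inclusion into \(Y\).

\begin{lemma}\label{lem:contribution}
The contribution of \(Z\cap Y_e\) to
\(\zeta_d(\gamma,\gamma')^{\mathrm{loc}}\), pushed forward to
\(Y_e\simeq Y\), is
\[
I_{\gamma,e}(z)\,I_{\gamma',e'}(-z).
\]
\end{lemma}
\begin{proof}
Again let \(g_j\) be the coefficient of \(t^{L_j\cdot e}\) in
\(f_j(x(t))\). The fixed component of \(Q^\circ\) containing \(Y_e\) is a
copy of \(P^\circ\), on which \(g_j\) restricts to \(f_j\). Choose an
invariant open neighborhood \(\Omega\) of \(Y_e\) that meets no other fixed
component, and in which the divisors \(g_j=0\) are smooth and meet
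transversally. Write \(\Omega_J\) for their intersection over \(j\in J\),
and \(W\) for the intersection of all of them. Then \(W\) contains
\(Z\cap\Omega\), and \(W^S=Y_e\). The contribution is therefore obtained by
pushing \(\zeta_d(\gamma,\gamma')|_\Omega\) into \(W\), restricting to
\(Y_e\), and dividing by
\begin{equation}\label{eq:normal}
c_{\mathrm{top}}(N_{Y_e/W})=\prod_i\ \prod_{|a|\le M,\ a\ne e_i}
\bigl(D_i+(e_i-a)z\bigr).
\end{equation}

Put \(J=\{j\mid L_j\cdot e<k\}\) and \(J'=\{j\mid L_j\cdot e'<k'\}\). These
sets are disjoint by \eqref{eq:room}. Inside \(\Omega\), we have
\(A\subset\Omega_J\) and \(A'\subset\Omega_{J'}\). Since \(\Omega_J\) and
\(\Omega_{J'}\) meet transversally, \(A\cdot A'\) is the Gysin pullback of
\(A\times A'\) along
\(\Omega_{J\cup J'}\to\Omega_J\times\Omega_{J'}\). The remaining \(g_j\)
are components of the section of \(E\), and cut out \(W\) in
\(\Omega_{J\cup J'}\). Hence the restriction to \(Y_e\) is the product of
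three factors: the pullback of \([A]\) from \(\Omega_J\), the pullback of
\([A']\) from \(\Omega_{J'}\), and the top Chern class of the other
summands of \(E\).

The third factor is
\[
\prod_j\ \prod_{\substack{k'-L_j\cdot e'\le c\le L_j\cdot e-k\\c\ne0}}(L_j+cz)
=\prod_j\langle L_j,L_j\cdot e-k\rangle\cdot
\langle L_j,L_j\cdot e'-k'\rangle|_{z\mapsto-z}.
\]
To compute the first, restrict to the locally closed subvariety
\(F_e\subset Q^\circ\), which is transversal to \(\Omega_J\) along \(Y_e\).
It is obtained by setting coordinates \(x_{i,a}\) equal to zero. Those with
\(a<0\) already vanish on \(A\), and the others do not occur in the
equations of \(A\). So the first factor is
\[
c_e(\gamma)\prod_i\ \prod_{-M\le a<0,\ a\ne e_i}\bigl(D_i+(e_i-a)z\bigr).
\]
Dividing by the factors of \eqref{eq:normal} with \(a<e_i\) leaves
\(c_e(\gamma)/\prod_i\langle D_i,e_i\rangle\). In the same way, the second
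factor divided by the factors of \eqref{eq:normal} with \(a>e_i\) is
\(c_{e'}(\gamma')/\prod_i\langle D_i,e_i'\rangle\), with \(z\) replaced by
\(-z\). The lemma follows from \eqref{eq:coefficient}.
\end{proof}

\subsection{Collision of two points}

\begin{lemma}\label{lem:collision}
Let \(\alpha,\beta\subset Y\) be subvarieties of complementary dimensions
with finite intersection. If \(L_j\cdot d\ge1\) for all \(j\), then
\(\zeta_d(\alpha*\beta,\one)\) and \(\zeta_d(\bar\alpha,\bar\beta)\) have
the same nonequivariant class in \(\CH_0(Z)\).
\end{lemma}
\begin{proof}
Let \(Q_d\subset Q^\circ\) be the locus where each \(x_i\) belongs to
\(H^0(\PP^1,\cO(d_i))\). It is the intersection of the two smooth
subvarieties defined by the absence of negative powers and by the absence
of powers above \(d_i\). The excess bundle is
\(R=\bigoplus_i\cO(D_i)\otimes H^1(\PP^1,\cO(d_i))\). The jets at \(0\) and
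\(\infty\) give a section of the bundle on \(Q_d\) associated with the
representation \(V_k\times V_{k'}\) of \(T\). By the excess intersection
formula, \(A\cdot A'\) is \(c_{\mathrm{top}}(R)\) times the Gysin pullback
of \(\gamma\times\gamma'\) along this section.

Now let \(p\) vary in \(\PP^1\), and consider the vector bundle on
\(\PP^1\) with fibers
\[
\bigoplus_iH^0\bigl(\cO(d_i)|_{[0]+[p]}\bigr).
\]
For \(p\ne0\), its fiber contains \(\bar\alpha\times\bar\beta\). This makes
sense because \(d\) is a cocharacter of \(T\) and \(\bar\beta\) is
\(T\)-invariant. Let \(\Gamma\) be the closure of this family. It is flat
over \(\PP^1\), and its fiber at \(0\) has cycle \(\alpha*\beta\).

Take the Gysin pullback of \(\Gamma\) to \(\PP^1\times Q_d\) along the
section \((p,x)\mapsto x|_{[0]+[p]}\), and multiply it by
\(c_{\mathrm{top}}(R)\). On the preimage of \(\Gamma\), each \(f_j(x)\)
vanishes along \([0]+[p]\). So the \(f_j(x)\) form a section of the bundle
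with fibers
\[
\bigoplus_j\cO(L_j)\otimes H^0\bigl(\PP^1,\cO(L_j\cdot d)(-[0]-[p])\bigr).
\]
Its localized top Chern class produces a class in
\(\CH_1(\PP^1\times Z)\). Since Gysin maps commute, the fibers of this
class at \(0\) and \(\infty\) are the two classes in the statement.
\end{proof}

\subsection{The quadratic relations}

Let \(\TT=\Hom(\Lambda,\C^*)\). A basis \(H_1,\ldots,H_\rho\) of \(\Cl(P)\)
gives coordinates \(q_1,\ldots,q_\rho\) on \(\TT\), in which the character
\(e\in\Lambda\) is \(q^e=\prod_bq_b^{H_b\cdot e}\). Put
\(q^H=\exp(\sum_bH_b\log q_b)\). For \(D\in\Cl(P)\), let \(\theta_D\) be
the invariant vector field with \(\theta_Dq^e=(D\cdot e)q^e\), so that
\(\theta_Dq^H=Dq^H\). Define formal series
\[
I_\gamma\coloneqq q^H\sum_{e\in\NE}q^eI_{\gamma,e}(1),\qquad
I\coloneqq I_\one,\qquad I_\alpha\coloneqq I_{\bar\alpha}.
\]
Let \(a\mapsto a^\vee\) be multiplication by \((-1)^p\) on \(\CH^p(Y)\),
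and put
\[
(a,a')\coloneqq\{a\cdot a'^\vee\}_0\in\CH_0(Y).
\]
This pairing satisfies \((a',a)=(-1)^n(a,a')\). We extend it bilinearly to
complex coefficients and to series.

\begin{proposition}\label{prop:relations}
Let \(\alpha,\beta\subset Y\) be subvarieties of positive complementary
dimensions with finite intersection, and let \(D\in\Cl(P)\). Then
\begin{gather}
(I,I)=0,\qquad(\theta_DI,I)=0,\label{eq:first}\\
(I_\alpha,I)=(I_\beta,I)=0,\label{eq:second}\\
\theta_{L_1}\cdots\theta_{L_r}
\Bigl((I_{\alpha*\beta},I)-(-1)^{\codim\beta}(I_\alpha,I_\beta)\Bigr)=0.
\label{eq:third}
\end{gather}
\end{proposition}
\begin{proof}
We have \((q^H)^\vee=q^{-H}\), and homogeneity gives
\(I_{\gamma',e'}(-1)=(-1)^{|\gamma'|}I_{\gamma',e'}(1)^\vee\). Therefore
\[
(-1)^{|\gamma'|}(I_\gamma,I_{\gamma'})=\sum_{d\in\NE}q^d
\sum_{e+e'=d}\{I_{\gamma,e}(1)I_{\gamma',e'}(-1)\}_0.
\]
Suppose that \(d\) satisfies \eqref{eq:room}. By
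Lemmas~\ref{lem:localization} and~\ref{lem:contribution}, the coefficient
of \(q^d\) is zero if \(|\gamma|+|\gamma'|<n\). If
\(|\gamma|+|\gamma'|=n\), it is the image under \(\varepsilon\) of the
nonequivariant class of \(\zeta_d(\gamma,\gamma')\).

When \(k+k'\le1\), condition \eqref{eq:room} holds for all \(d\in\NE\),
since the \(L_j\) are nef. This gives \((I,I)=0\) and \eqref{eq:second}.
For the other relation in \eqref{eq:first}, multiply
\(\zeta_d(\one,\one)\) by the equivariant class of \(\cO(D)\), which
restricts to \(D+(D\cdot e)z\) on \(Y_e\). The product has dimension
\(n-1>0\), so the same argument applies.

Finally, by Lemma~\ref{lem:collision}, the difference in \eqref{eq:third}
contains only monomials \(q^d\) with \(L_j\cdot d=0\) for some \(j\). These
are killed by \(\theta_{L_1}\cdots\theta_{L_r}\).
\end{proof}

\section{Monodromy around the discriminant}
\label{sec:monodromy}

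\subsection{Analytic continuation}

Fix a finite set of nonzero generators of \(\NE\). For \(\epsilon>0\), let
\(U_\epsilon\subset\TT\) be the nonempty connected open set on which
\(|q^e|<\epsilon\) for each generator \(e\).

Recall that a power series is \emph{D-finite} if its partial derivatives
span a finite-dimensional space over the field of rational functions. By a
theorem of Lipshitz \cite{Lipshitz}, the coefficientwise product of two
D-finite power series in several variables is D-finite.

\begin{lemma}\label{lem:continuation}
The coefficients of \(I_\gamma\) lie in a finite-dimensional subspace of
\(\CH^*(Y)\). For small \(\epsilon\), the series converges absolutely on
\(U_\epsilon\). It continues analytically along every path that avoids a
certain algebraic hypersurface in \(\TT\).
\end{lemma}
\begin{proof}
Divide \(\NE\) into finitely many \emph{types}, according to whether each
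of the integers \(e_i\) and \(L_j\cdot e\) is negative, zero, one, or at
least two. It suffices to treat the sum of the terms
\(q^eI_{\gamma,e}(1)\) of one type.

Within a type, the bundles \(F_e,K_e\) and the normal cone defining
\(c_e(\gamma)\) do not depend on \(e\). Only the action of \(S\) varies. It
is given by the cocharacter \((e_i-a)_{i,a}\) of the torus that scales the
summands of \(F_e\). All these cocharacters factor through the identity
component of the stabilizer of the cone. The classes \(c_e(\gamma)\) are
thus specializations of a single class, equivariant for this subtorus.
Hence \(c_e(\gamma)|_{z=1}\) is a polynomial in \(e\) with coefficients in
\(\CH^*(Y)\). This proves the first assertion.

At \(z=1\), the class \(\langle D,b\rangle^{\pm1}\) has norm at most
\(C^{|b|+1}(|b|!)^{\pm\operatorname{sgn}b}\) for a constant \(C\). By
\eqref{eq:balance}, the ratio of factorials arising from
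\eqref{eq:coefficient} grows at most exponentially in \(|e|\). This proves
convergence.

Assign to \(e\) the monomial \(\prod_iu_i^{|e_i|}\prod_jw_j^{L_j\cdot e}\)
in \(m+r\) new variables. A type is the set of lattice points in a rational
polyhedron, so the sum of its monomials is a rational power series. Each
coordinate of \(I_{\gamma,e}(1)\) is a finite sum of products of sequences
that depend on just one of the exponents \(|e_i|\), \(L_j\cdot e\). These
sequences are powers of the exponent, multiplied by coefficients of powers
of \(D\) in \(\langle D,b\rangle^{\pm1}\). They satisfy linear recurrences
with polynomial coefficients. By the theorem of Lipshitz, our series is
therefore D-finite in \(u,w\).

A convergent D-finite series is a component of a solution of a first-order
linear system with rational coefficients. So it continues analytically off
an algebraic hypersurface. The signs of the \(e_i\) are constant on a type,
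and so our function is pulled back from \(\TT\) along a split surjection
\((\C^*)^{m+r}\to\TT\). Restricting to a general translate of a section
proves the last assertion.
\end{proof}

\subsection{The differential equations and the discriminant}

For an integer \(b\), put
\[
\theta^{\underline b}\coloneqq\prod_{0\le c<b}(\theta-c),\qquad
\theta^{\overline b}\coloneqq\prod_{0<c\le b}(\theta+c).
\]
Both are one for \(b\le0\). For \(l\in\Lambda\), define
\[
\square_l\coloneqq
\prod_i\theta_{D_i}^{\underline{l_i}}\prod_j\theta_{L_j}^{\overline{-L_j\cdot l}}
-q^l\prod_i\theta_{D_i}^{\underline{-l_i}}\prod_j\theta_{L_j}^{\overline{L_j\cdot l}}.
\]
Then
\begin{equation}\label{eq:gkz}
\square_lI=0\qquad(l\in\Lambda).
\end{equation}
Indeed, put \(e'=e-l\). By \eqref{eq:basic}, each of the two terms of
\(\square_l\), applied to \(I\), gives \(q^Hq^e\) the coefficient
\[
\prod_{\min(e_i,e_i')<0}D_i\cdot
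\frac{\prod_j\langle L_j,\max(L_j\cdot e,L_j\cdot e')\rangle}
{\prod_i\langle D_i,\min(e_i,e_i')\rangle}\bigg|_{z=1}.
\]
This remains true if \(e\) or \(e'\) lies outside \(\NE\), since the
expression then vanishes by \eqref{eq:mori}.

Identify the cotangent spaces of \(\TT\) with \(\Lambda_\C\), so that the
symbol of \(\theta_D\) at \(\xi\) is \(D\cdot\xi\). The two terms of
\(\square_l\) have the same order, by \eqref{eq:balance}. Let
\(\mathcal X\subset\TT\times\PP(\Lambda_\C)\) be the closed subscheme
defined by the principal symbols of all the \(\square_l\). On the open
subset of \(\PP(\Lambda_\C)\) where all \(\xi_i\) and \(L_j\cdot\xi\) are
nonzero, define a morphism \(h\) to \(\TT\) by
\[
h(\xi)^l\coloneqq\frac{\prod_i\xi_i^{l_i}}{\prod_j(L_j\cdot\xi)^{L_j\cdot l}}.
\]
The closure \(\nabla\) of its image is the \emph{discriminant}.

\begin{lemma}\label{lem:discriminant}
The variety \(\nabla\) is an irreducible hypersurface, and its conormal
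line at a general point \(h(\xi)\) is \(\C\xi\). Over a neighborhood in
\(\TT\) of such a point, the scheme \(\mathcal X\) is the projectivized
conormal bundle of \(\nabla\), with its reduced structure.
\end{lemma}
\begin{proof}
The differential of \(\log h\) at \(\xi\) is \(b_\xi\). By
Lemma~\ref{lem:convex}, its kernel is \(\C\xi\) for general \(\xi\), and
its image is then the hyperplane annihilated by \(\xi\). This proves the
first sentence. Over the domain of \(h\), the symbol equations read
\(q^l=h(\xi)^l\), so there \(\mathcal X\) is the graph of \(h\).

Let \((q,\xi)\) be any other point of \(\mathcal X\). Some of the linear
forms \(D_i,L_j\) vanish at \(\xi\). Let \(\Lambda'\subset\Lambda\) be the
common kernel of all those that do, so that \(\xi\in\Lambda'_\C\). For
\(l\in\Lambda'\), the symbol equation expresses \(q^l\) as a function of
\([\xi]\in\PP(\Lambda'_\C)\). Hence \(q|_{\Lambda'}\) lies in a closed
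subset of \(\Hom(\Lambda',\C^*)\) of dimension less than the rank of
\(\Lambda'\). The preimage of this subset in \(\TT\) is a proper closed
subset, invariant under the flow of \(\theta_D\) for each form \(D\) that
vanishes at \(\xi\). It cannot contain \(\nabla\), because all the fields
\(\theta_{D_i},\theta_{L_j}\) are transversal to \(\nabla\) at a general
point.

There are finitely many such subsets. Away from them, \(\mathcal X\) is the
graph of \(h\), and is proper over \(\TT\). By generic smoothness, it is
\'etale over a dense open subset of \(\nabla\). Every preimage of a point
of this subset is the conormal line, so there is only one preimage.
\end{proof}

\subsection{The variation has rank one}

Fix a finite set of jet cycles containing \(\one\). By
Lemma~\ref{lem:continuation}, their series take values in a
finite-dimensional space \(\mathcal A\subset\CH^*(Y)_\C\), and continue off
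a hypersurface \(\Delta\subset\TT\), which we take to contain \(\nabla\).
The positive elements of \(\Lambda\) are Zariski dense in \(\Lambda_\C\).
We may therefore choose a positive \(\lambda\in\Lambda\) such that
\[
q_*\coloneqq h(\lambda)
\]
is a smooth point of \(\Delta\) at which Lemma~\ref{lem:discriminant}
applies. Define a curve \(q(s)\) in \(\TT\) by
\(q(s)^e=s^{\sum_ie_i}q_*^e\). Since \(\lambda\) is positive, this curve
and the fields \(\theta_{L_j}\) are transversal to \(\nabla\) at
\(q_*=q(1)\).

By \eqref{eq:basic}, the component of \(I\) in codimension zero is
\(I^0\cdot[Y]\), where
\[
I^0(q)=\sum_{e\in\Lambda^+}\frac{\prod_j(L_j\cdot e)!}{\prod_ie_i!}\,q^e,
\qquad\Lambda^+\coloneqq\Lambda\cap\Z_{\ge0}^m.
\]
The following lemma is proved in Appendix~\ref{app:growth}.

\begin{lemma}\label{lem:growth}
The power series \(I^0(q(s))\) has radius of convergence one, and converges
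at \(s=1\).
\end{lemma}

In particular, \(I^0\) converges on the connected open set where
\(|q^e|<q_*^e\) for all \(e\) in a finite set of nonzero generators of
\(\Lambda^+\). This open set contains \(U_\epsilon\) for small
\(\epsilon\), and contains \(q(s)\) for \(0<s<1\). Choose a path in it that
avoids \(\Delta\), starts in \(U_\epsilon\), and approaches \(q_*\) along
the arc \(q(s)\). Continuation along this path makes our series multivalued
holomorphic functions on \(U\setminus\nabla\), for a small neighborhood
\(U\) of \(q_*\). Let \(\delta\) be the monodromy around \(\nabla\) minus
the identity. We call a multivalued function on \(U\setminus\nabla\)
\emph{regular} if it extends to a holomorphic function near \(q_*\).

\begin{lemma}\label{lem:extension}
Let \(g\) be a multivalued holomorphic function on \(U\setminus\nabla\),
and let \(\Theta\) be a product of operators \(\theta_{L_j}-a\) with
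\(a\in\C\). If \(\Theta g\) is regular, then so is \(g\).
\end{lemma}
\begin{proof}
By induction, we may assume that there is one factor. Choose a coordinate
polydisc around \(q_*\) with \(\theta_{L_j}=\partial/\partial u_1\) and
\(\nabla=\{u_1=0\}\). Solve the linear differential equation in \(u_1\),
taking as initial values a branch of \(g\) on a slice \(u_1=c\ne0\). The
solution is holomorphic on the polydisc, and agrees with \(g\).
\end{proof}

\begin{proposition}\label{prop:monodromy}
There are a class \(v\in[Y]+\CH^{>0}(Y)_\C\) and scalar functions
\(\varphi\ne0\) and \(\varphi_\gamma\) such that
\[
\delta I=\varphi\,v,\qquad\delta I_\gamma=\varphi_\gamma\,v
\]
for all the chosen jet cycles \(\gamma\).
\end{proposition}
\begin{proof}
Choose coordinates \(u_1,\ldots,u_\rho\) at \(q_*\) such that
\(\nabla=\{u_1=0\}\) and the curve \(q(s)\) is the \(u_1\)-axis. Let
\(\eta_b\) be the symbol of \(\partial_b=\partial/\partial u_b\). By
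Lemma~\ref{lem:discriminant}, the scheme \(\mathcal X\) is locally defined
by \(u_1=\eta_2=\cdots=\eta_\rho=0\). Hence, for large \(\nu\), the ideal
of \(\cO_{\TT,q_*}[\eta_1,\ldots,\eta_\rho]\) generated by the symbols of
the \(\square_l\) contains \(u_1\eta_1^\nu\) and all monomials of degree
\(\nu\) other than \(\eta_1^\nu\).

For \(\mu\in\mathcal A^\vee\), let \(w\) be the vector of all partial
derivatives of \(\mu(I)\) of order less than \(\nu\), with
\(\partial_1^{\nu-1}\mu(I)\) placed last. By \eqref{eq:gkz}, it satisfies a
system
\begin{equation}\label{eq:system}
\diag(1,\ldots,1,u_1)\,\partial_1w=R_1w,\qquad
\partial_bw=R_bw\quad(b\ge2),
\end{equation}
where the matrices \(R_b\) are holomorphic at \(q_*\) and independent of
\(\mu\).

Restrict the first equation to the \(u_1\)-axis. Its solutions that are
holomorphic at zero have codimension at most one among all solutions. This
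is a case of Lettenmeyer's theorem; see \cite{HSW}. For a direct proof, let
\(\sigma\) be the length of \(w\), and consider holomorphic vector
functions on a small disc. The operator \(\diag(1,\ldots,1,u_1)\partial_1\),
from those that are \(C^1\) up to the boundary to those that are continuous
up to the boundary, is Fredholm of index \(\sigma-1\). Multiplication by
\(R_1\) is a compact perturbation, so the kernel of the perturbed operator
has dimension at least \(\sigma-1\).

If \(w\) is holomorphic on the axis, the other equations in
\eqref{eq:system} show that it is regular. Thus
\[
\mathcal H\coloneqq\{\mu\in\mathcal A^\vee\mid\mu(I)\text{ is regular}\}
\]
has codimension at most one.

Next we show that \(\varphi\coloneqq\delta I^0\) is nonzero. Otherwise,
\(I^0(q(s))\) would be single-valued on a punctured disc around \(s=1\).
The first equation in \eqref{eq:system} has at most a simple pole, so its
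solutions have moderate growth, and \(I^0(q(s))\) would be meromorphic at
\(s=1\). By Lemma~\ref{lem:growth} it is bounded on \(0<s<1\), so it would
be holomorphic at \(s=1\). This contradicts Pringsheim's theorem, because
the series has nonnegative coefficients and radius of convergence one.

It follows that \(\mathcal H\) is the annihilator of a line \(\C v\), and
\(\delta I\) takes values in this line. The component of \(\delta I\) in
codimension zero is \(\varphi\cdot[Y]\). We can therefore normalize \(v\)
so that \(\delta I=\varphi v\), and then \(v\in[Y]+\CH^{>0}(Y)_\C\).

Finally, let \(\gamma\) be one of the chosen \(k\)-jet cycles. Put
\[
\Theta=\prod_j\bigl(\theta_{L_j}(\theta_{L_j}-1)\bigr)^{n+2}
=\Theta'\cdot\prod_j\prod_{0\le a<k}(\theta_{L_j}-a).
\]
Since \(L_j^{n+1}=0\) on \(Y\), both \(\Theta\) and \(\Theta'\) kill every
term \(q^Hq^e\) with \(L_j\cdot e\in\{0,1\}\) for some \(j\). Formula
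\eqref{eq:interior} applies to all other terms, and gives
\[
\Theta I_\gamma=\Theta'\,[\gamma](\theta,1)\,I.
\]
For \(\mu\in\mathcal H\), the function \(\Theta\mu(I_\gamma)\) is therefore
regular. By Lemma~\ref{lem:extension}, so is \(\mu(I_\gamma)\). Hence
\(\delta I_\gamma\) takes values in \(\C v\).
\end{proof}

\section{The group of decomposable zero-cycles}
\label{sec:decomposable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The \(n\)-th power of an ample class is decomposable and has positive
degree, so it suffices to prove that \(\dim\CH_0^{\mathrm{dec}}(Y)\le1\).
Pullback along a finite \'etale cover is an injective ring homomorphism. By
Lemma~\ref{lem:reduction}, we may thus assume that \(Y\) is indecomposable,
and drop the assumption that it is connected.

By the moving lemma, \(\CH_0^{\mathrm{dec}}(Y)\) is spanned by products
\(\alpha\cdot\beta\) of subvarieties of positive complementary dimensions
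with finite intersection. Fix finitely many such pairs, and apply
Proposition~\ref{prop:monodromy} to \(\one\) and all the corresponding jet
cycles \(\bar\alpha\), \(\bar\beta\), \(\alpha*\beta\). The relations of
Proposition~\ref{prop:relations} hold on \(U_\epsilon\), and are preserved
by analytic continuation.

For a linear form \(\ell\) on \(\CH_0(Y)_\C\), write \((a,a')_\ell\) for
\(\ell((a,a'))\), and put \(g_\ell=(I,v)_\ell\). We claim that
\begin{equation}\label{eq:line}
g_\ell\in\C\varphi.
\end{equation}
If \(n\) is even, the monodromy transforms the first relation of
\eqref{eq:first} into \((I+\varphi v,I+\varphi v)=0\). Hence
\[
2\varphi g_\ell+\varphi^2(v,v)_\ell=0,
\]
which gives the claim. If \(n\) is odd, the pairing is alternating, and the
second relation of \eqref{eq:first} gives
\[
0=\bigl(\theta_DI+(\theta_D\varphi)v,\ I+\varphi v\bigr)_\ell
=\varphi\,\theta_Dg_\ell-g_\ell\,\theta_D\varphi
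\]
for every \(D\). Thus \(g_\ell/\varphi\) is constant.

By \eqref{eq:line}, the linear forms \(\ell\) with \(g_\ell=0\) form a
subspace of codimension at most one. Let \(\ell\) belong to it. Applying
\(\delta\) to \((I,v)_\ell=0\) gives \((v,v)_\ell=0\). Applying \(\delta\)
to \eqref{eq:second} then gives \(\varphi\,(I_\alpha,v)_\ell=0\), and
similarly for \(\beta\). Therefore
\begin{equation}\label{eq:orthogonal}
(I,v)_\ell=(v,v)_\ell=(I_\alpha,v)_\ell=(I_\beta,v)_\ell=0.
\end{equation}

By \eqref{eq:third} and Lemma~\ref{lem:extension}, the function
\[
(I_{\alpha*\beta},I)_\ell-(-1)^{\codim\beta}(I_\alpha,I_\beta)_\ell
\]
is regular, and so is killed by \(\delta\). Expand its variation using
Proposition~\ref{prop:monodromy}. By \eqref{eq:orthogonal}, the only
remaining term is \(\varphi\,(I_{\alpha*\beta},v)_\ell\). Hence
\[
(I_{\alpha*\beta},v)_\ell=0.
\]
Continue this identity back to \(U_\epsilon\). There its left-hand side is
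a convergent series in the \(q^e\), whose coefficients are polynomials of
bounded degree in the \(\log q_b\). Each coefficient must vanish. By
\eqref{eq:constant}, the one for \(e=0\) is
\[
(q^H\alpha\cdot\beta,v)_\ell=\ell(\alpha\cdot\beta),
\]
because \(\alpha\cdot\beta\) is a zero-cycle and
\(v\in[Y]+\CH^{>0}(Y)_\C\).

Thus all the chosen products are annihilated by a space of linear forms of
codimension at most one, and so they span a space of dimension at most one.
Since the finite set of pairs was arbitrary, the theorem follows.
\end{proof}

\section{Chern classes, rational curves and the Franchetta property}
\label{sec:applications}

\subsection{Chern classes and rational curves}

\begin{proof}[Proof of Corollary~\ref{cor:canonical}]
The manifold \(Y\) is simply connected. It is not a product, since the
volume form of a factor would be a holomorphic form of intermediate degree.
So Theorem~\ref{thm:main} applies. The Euler sequence on \(P^\circ\) and
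the normal sequence of \(Y\) give
\[
c(T_Y)=\frac{\prod_i(1+D_i)}{\prod_j(1+L_j)}.
\]
Hence every polynomial of degree \(n\) in divisor classes and Chern classes
is decomposable, and is a multiple of \(o_Y\). For \(c_n(T_Y)\), the
multiple is its degree \(\chi_{\mathrm{top}}(Y)\).

Let \(y\) be a point of a rational curve \(C\subset Y\), and let \(H\) be
an ample divisor. All points of \(C\) are rationally equivalent, so
\(H\cdot C=\deg(H\cdot C)\,[y]\). Theorem~\ref{thm:main} gives
\([y]=o_Y\).
\end{proof}

\subsection{Zero-cycles on the universal family}

Suppose that the classes \(L_j\) in \eqref{eq:cy} are Cartier. Let
\(B\subset\bigoplus_jH^0(P,L_j)\) be the open set of equations whose zero
scheme is smooth of dimension \(n=\dim P-r\), and let \(\mathcal Y\to B\)
be the universal family. In the terminology of \cite{FLV}, the next
statement is the \emph{Franchetta property} for zero-cycles.

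\begin{corollary}\label{cor:franchetta}
If a fiber \(Y_b\) satisfies the hypotheses of Theorem~\ref{thm:main}, then
the image of the restriction map \(\CH^n(\mathcal Y)\to\CH_0(Y_b)\) is
\(\Q o_{Y_b}\).
\end{corollary}
\begin{proof}
Nef line bundles on \(P\) are globally generated. Hence \(\mathcal Y\) is
open in a vector bundle over \(P^\circ\), and
\(\CH^n(P^\circ)\to\CH^n(\mathcal Y)\) is surjective. The group
\(\CH^n(P^\circ)\) is spanned by monomials in the \(D_i\). These restrict
to multiples of \(o_{Y_b}\) by Theorem~\ref{thm:main}, and the \(n\)-th
power of an ample class restricts to a nonzero multiple.
\end{proof}

\appendix
\section{Coefficients of the scalar series}\label{app:growth}

We prove Lemma~\ref{lem:growth}. Write
\(I^0(q(s))=\sum_{e\in\Lambda^+}a_es^{|e|}\). By Stirling's formula,
\eqref{eq:balance}, and the definition of \(q_*=h(\lambda)\), the number
\(a_e\) lies between two positive constant multiples of
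\begin{equation}\label{eq:stirling}
\frac{\prod_j(1+L_j\cdot e)^{1/2}}{\prod_i(1+e_i)^{1/2}}\exp(-\Psi(e)),
\end{equation}
where
\[
\Psi(e)\coloneqq\sum_ie_i\log\frac{e_i}{\lambda_i}
-\sum_j(L_j\cdot e)\log\frac{L_j\cdot e}{L_j\cdot\lambda}.
\]
The function \(\Psi\) is continuous and homogeneous of degree one on the
cone \(\Lambda_\R\cap\R_{\ge0}^m\). Its value and differential vanish at
\(\lambda\), and its Hessian at a positive point \(\xi\) is \(b_\xi\). By
Lemma~\ref{lem:convex}, its restriction to the compact slice
\(|e|=|\lambda|\) is convex, with a nondegenerate minimum at \(\lambda\).
So there is \(c>0\) such that
\[
\Psi(e)\ge c\,\frac{\dist(e,\R\lambda)^2}{|e|}\qquad(0\ne e\in\Lambda^+).
\]

Consider the terms with \(|e|=\kappa\). Those outside a fixed small conical
neighborhood of \(\lambda\) have a sum that is exponentially small in
\(\kappa\). For the others, the fraction in \eqref{eq:stirling} is
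\(O(\kappa^{(r-m)/2})\), and the sum of \(\exp(-\Psi(e))\) is bounded by a
Gaussian sum over an affine lattice of rank \(\rho-1\), which is
\(O(\kappa^{(\rho-1)/2})\). Since \(n=m-\rho-r\), we obtain
\[
\sum_{|e|=\kappa}a_e=O\bigl(\kappa^{-(n+1)/2}\bigr).
\]
As \(n\ge2\), the series converges at \(s=1\). On the other hand, \(\Psi\)
vanishes on the multiples of \(\lambda\), so \(a_{\kappa\lambda}\) decays
only polynomially in \(\kappa\). The radius of convergence is therefore
exactly one. \qed

\end{document}
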